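\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Parallel spinors and irreducible holonomy groups without Berger's list}
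\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baum and Kath on irreducible
pseudo-Riemannian manifolds with parallel spinors. One Casimir inequality
takes the place of Berger's classification, and the number, chirality and
causal type of the spinors are found without matrix calculations.
\end{abstract}

\section{Introduction}

The holonomy groups of simply connected irreducible Riemannian manifolds with
parallel spinors were determined by M.~Y.~Wang \cite{Wa}. H.~Baum and I.~Kath
\cite{BK} extended this result to arbitrary signature. They start from
Berger's list of pseudo-Riemannian holonomy groups in its corrected form
(\cite{Be}, \cite{Br96}), obtain the number of fixed spinors of each group
from Wang's results by passing to a compact real form, and find the causal
types from explicit generators and explicit spinors. They also refer to a
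second proof by direct calculation.

In this paper we prove their theorem using neither Berger's list nor Wang's
theorem.

\begin{maintheorem}[Baum, Kath]
Let $M$ be a simply connected, irreducible, non-locally symmetric
semi-Riemannian spin manifold of dimension $n=r+s$ and index $r$, and let $N$
be the dimension of its space of parallel spinors. Then $N>0$ if and only if
the holonomy group $H$ is conjugate in $\mathrm O(r,s)$ to one of the groups
below. The causal types refer to a space and time orientation of $M$.
\begin{enumerate}
\item $H=\SU(p,q)\subset\SO(2p,2q)$, $p+q\ge2$.\\
Here $N=2$, and there is a basis of two non-isotropic half-spinors. Their
chiralities agree exactly when $p+q$ is even, and their causal types agree
exactly when $p$ is even.
\item $H=\Sp(p,q)\subset\SO(4p,4q)$, $p+q\ge2$.\\
Here $N=p+q+1$. The non-zero parallel spinors are non-isotropic half-spinors,
all of one chirality and one causal type.
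\item $H=\G_2\subset\SO(7)$. Here $N=1$.
\item $H=\G^*_{2(2)}\subset\SO(4,3)$. Here $N=1$, with a non-isotropic
generator.
\item $H=\G_2^{\CC}\subset\SO(7,7)$.\\
Here $N=2$, and there is a basis of two half-spinors of opposite chirality.
Both are isotropic, and they are not orthogonal.
\item $H=\Spin(7)\subset\SO(8)$. Here $N=1$.
\item $H=\Spin(4,3)\subset\SO(4,4)$. Here $N=1$, with a non-isotropic
generator.
\item $H=\Spin(7)^{\CC}\subset\SO(8,8)$. Here $N=1$, with a non-isotropic
generator.
\end{enumerate}
\end{maintheorem}

As is customary, items 3, 4 and 6 are understood up to the sign of the metric,
so that they include $r=7$, $r=3$ and $r=8$. The proof covers both signs.

The method is as follows. A fixed spinor makes every curvature tensor of the
holonomy algebra Ricci-flat. Such a tensor is an eigenvector, with eigenvalue
$2$, of a Casimir operator of the holonomy algebra, and this is possible only
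if the coroot of each long root acts on the tangent space with rank at most
four. The spinor then forces these coroots to have the form
$\varepsilon_a-\varepsilon_b$. So the long roots form a union of systems of
type $A$, which leaves $\fsl_k$, $\fsp_{2\ell}$, $\fg_2$ and $\fso_7$. The same
description gives the fixed spinors. Apart from the holonomy principle and the
Ambrose--Singer theorem, we use only textbook facts on Clifford modules and
semisimple Lie algebras (\cite{LM}, \cite{FH}).

Several ingredients are known. Ricci-flatness in the presence of a parallel
spinor goes back to N.~Hitchin \cite{Hi}, and the form of the argument for
indefinite metrics can be found in \cite{G}. The eigenvalue $2$ for the full
orthogonal algebra is the Ricci-flat case of an identity of C.~B\"ohm and
B.~Wilking \cite[Lemma 2.1]{BW}. M.~Hammerl \cite[\S2.2]{Ha} states it in
arbitrary signature and applies it to a subalgebra and its orthogonal
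complement in a curvature completion problem. The quantity we estimate is
Dynkin's index \cite{D}, and a related classification for finite classical
groups is due to W.~Kantor \cite{K}. The exterior algebra model of spinors is
classical (compare \cite{Hi}, \cite{Wa}), and the tensor product used for the
two complex groups is taken from \cite{BK}. Our contribution is to combine the
Casimir bound with the weight of the spinor so as to bypass the holonomy
classification. The geometric proofs of Berger's Riemannian theorem by
J.~Simons \cite{S} and C.~Olmos \cite{O} take a different route, through
transitive actions on spheres.

Section~\ref{s-spin} collects the facts on spinors that we need.
Section~\ref{s-hol} shows that only the eight listed cases can occur, and
Section~\ref{s-fixed} describes the fixed spinors in each of them.

\section{Spinor modules}\label{s-spin}

For the standard facts in this section see \cite{LM} and \cite{Ba}. Let
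$V=\RR^{r,s}$, with metric $\langle\,,\rangle$ extended bilinearly to
$V^{\CC}$, and let $f_1,\dots,f_n$ be a basis of $V^{\CC}$ with
$\langle f_i,f_j\rangle=\delta_{ij}$. Clifford multiplication on the complex
spinor module $\Delta$ satisfies $x\cdot x=-\langle x,x\rangle$. An element
$A\in\fso(V^{\CC})$ acts on $\Delta$ as
$\frac14\sum\langle Af_j,f_k\rangle f_j\cdot f_k$, and its commutator with
multiplication by $x$ is multiplication by $Ax$. We write $\Delta^{\fh}$ for
the space of spinors annihilated by a subalgebra $\fh$.

Let $W,W'\subset V^{\CC}$ be isotropic subspaces of dimension $m=[n/2]$ in
duality. Then $\Delta=\Lambda W$, where $w\in W$ acts as $\sqrt2\,w\wedge$ and
$w'\in W'$ as $-\sqrt2$ times contraction. For even $n$ the half-spinor modules
$\Delta^\pm$ are the parts of even and odd degree. An element
$A\in\fgl(W)\subset\fso(V^{\CC})$ acts by its natural action on $\Lambda W$
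minus $\frac12\tr_WA$. Hence, if an abelian subalgebra acts diagonally on $W$
with weights $\mu_1,\dots,\mu_m$, its weights on $\Delta$ are
\begin{equation}\label{weights}
\tfrac12(\pm\mu_1\pm\dots\pm\mu_m).
\end{equation}
If $V^{\CC}=U_1\oplus U_2$ is an orthogonal sum with $\dim U_1=\dim U_2=d$,
comparison of weights gives the isomorphisms of
$\fso(U_1)\oplus\fso(U_2)$-modules
\begin{equation}\label{tensor}
\begin{aligned}
\Delta&\cong\Delta(U_1)\otimes\Delta(U_2)&&(d\text{ even}),\\
\Delta^\pm&\cong\Delta(U_1)\otimes\Delta(U_2)&&(d\text{ odd}).
\end{aligned}
\end{equation}

The causal type of a spinor $u$ is the sign of $\langle u,u\rangle_\Delta$,
where
\[
\langle u,v\rangle_\Delta=i^{r(r-1)/2}(e_1\cdots e_r\cdot u,v)_0 .
\]
Here $e_1,\dots,e_r$ are the timelike vectors of an orthonormal basis of $V$,
and $(\,,)_0$ is a positive definite Hermitian product for which this basis
acts unitarily. The form $\langle\,,\rangle_\Delta$ is Hermitian and
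non-degenerate, and
\begin{equation}\label{adjoint}
\langle x\cdot u,v\rangle_\Delta=(-1)^{r+1}\langle u,x\cdot v\rangle_\Delta
\qquad(x\in V).
\end{equation}
In particular $\fso(V)$ acts by skew-adjoint operators. If $n$ is even and $r$
is odd, then $e_1\cdots e_r$ exchanges the $(\,,)_0$-orthogonal spaces
$\Delta^\pm$, so both are totally isotropic.

\begin{lemma}\label{nondeg}
If $\fh\subset\fso(V)$ is semisimple, then $\langle\,,\rangle_\Delta$ is
non-degenerate on $\Delta^{\fh}$.
\end{lemma}

\begin{proof}
Complete reducibility gives $\Delta=\Delta^{\fh}\oplus\fh\Delta$. The two
summands are orthogonal because $\fh$ acts by skew-adjoint operators.
\end{proof}

\section{Irreducible holonomy algebras which fix a spinor}\label{s-hol}

Let $M$ be as in the theorem, let $V$ be one of its tangent spaces, and let
$\fh\subset\fso(V)$ be the Lie algebra of $H$. Since $M$ is simply connected,
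$H$ is connected, and the holonomy principle identifies the parallel spinors
with $\Delta^{\fh}$.

A \emph{curvature tensor of $\fh$} is a linear map $R:\Lambda^2V\to\fh$ that
satisfies the first Bianchi identity. By the Ambrose--Singer theorem \cite{AS},
the values of these tensors span $\fh$. We have $\fh\ne0$, because $M$ is not
flat; this is our only use of the hypothesis that $M$ is not locally symmetric.
Throughout this section we assume that $\fh$ annihilates a spinor
$\varphi\neq0$.

\subsection{The Casimir inequality}

\begin{lemma}\label{ricci}
Every curvature tensor $R$ of $\fh$ is Ricci-flat.
\end{lemma}

\begin{proof}
For $x\in V$ we have
\[
0=\sum_i f_i\cdot R(x,f_i)\varphi
=\tfrac14\sum_{i,j,k}\langle R(x,f_i)f_j,f_k\rangle
f_i\cdot f_j\cdot f_k\cdot\varphi=-\tfrac12\Ric(x)\cdot\varphi,
\]
since the terms with distinct $i,j,k$ cancel by the Bianchi identity. The
subspace $\{y\in V\mid y\cdot\varphi=0\}$ is $\fh$-invariant and contains no
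unit vector. By irreducibility it is zero.
\end{proof}

Put $\fg=\fh\otimes\CC$ and $(X,Y)=\frac12\tr(XY)$ for $X,Y\in\fso(V^{\CC})$.
As $V$ is faithful and irreducible, $\fg$ is reductive, so it is the orthogonal
sum of its centre $\fz$ and simple ideals $\fg_i$. On $\fg_i$ the form $(\,,)$
is a positive multiple of the Killing form, because a coroot acts with integer
eigenvalues that are not all zero. A non-zero central element of $\fh$ is
traceless and, by Schur's lemma, generates a field. It is therefore a real
multiple of a complex structure, so $(\,,)$ is negative definite on the centre
of $\fh$. Thus $(\,,)$ is non-degenerate on $\fg$.

\begin{lemma}\label{casimir}
The algebra $\fg$ is semisimple, and $(\alpha^\vee,\alpha^\vee)\le2$ for the
coroot $\alpha^\vee$ of every long root $\alpha$ of every $\fg_i$.
\end{lemma}

\begin{proof}
Write $\fso=\fso(V^{\CC})$. For a non-degenerate subspace $\fa\subset\fso$
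with dual bases $X_\nu,X^\nu$, put $B_{\fa}=\sum X_\nu\otimes X^\nu$. This
element acts on the tensor product of any two $\fso$-modules. Using the basis
of elementary skew-symmetric matrices, one finds that on
$V^{\CC}\otimes V^{\CC}$
\[
B_{\fso}(x\otimes y)=y\otimes x-\langle x,y\rangle\sum f_k\otimes f_k .
\]
Let $R$ be a curvature tensor of $\fh$. By pair symmetry it lies in
\[
\fg\otimes\fg\subset\fso\otimes\fso\subset
(V^{\CC})^{\otimes2}\otimes(V^{\CC})^{\otimes2}.
\]
On this space $B_{\fso}$ is the sum of four copies of the operator above, each
acting on one of the first two and one of the last two indices. The contraction
terms vanish on $R$ by Lemma~\ref{ricci}. Two applications of the Bianchi
identity give
\[
(B_{\fso}R)_{ijkl}=(R_{kjil}+R_{ikjl})+(R_{ljki}+R_{ilkj})=2R_{ijkl}.
\]
Let $\fm=\fg^\perp$. Then $B_{\fso}=B_{\fg}+B_{\fm}$ and
$[\fm,\fg]\subset\fm$. Hence $B_{\fg}R\in\fg\otimes\fg$, whereas
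$B_{\fm}R\in\fm\otimes\fm$. It follows that
\begin{equation}\label{eigen}
B_{\fg}R=2R.
\end{equation}
The operator $B_{\fg}$ preserves each $\fg_i\otimes\fg_i$ and annihilates all
other summands of $\fg\otimes\fg$. So $R\in\bigoplus\fg_i\otimes\fg_i$. Since
the values of the tensors $R$ span $\fg$, we conclude that $\fz=0$ and that $2$
is an eigenvalue of $B_{\fg}$ on every $\fg_i\otimes\fg_i$.

Let $\theta$ be the highest root of $\fg_i$, let $\rho$ be half the sum of its
positive roots, and let $c(\lambda)=(\lambda,\lambda+2\rho)$ be the Casimir
eigenvalue of the irreducible module of highest weight $\lambda$. On a summand
of $\fg_i\otimes\fg_i$ of highest weight $\lambda$, the operator $B_{\fg}$
equals $\frac12c(\lambda)-c(\theta)$. As $2\theta-\lambda$ is a sum of positive
roots,
\[
c(2\theta)-c(\lambda)=(2\theta-\lambda,\,2\theta+\lambda+2\rho)\ge0 .
\]
Therefore $2\le\frac12c(2\theta)-c(\theta)=(\theta,\theta)$. For a long root
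$\alpha$ this gives $(\alpha^\vee,\alpha^\vee)=4/(\theta,\theta)\le2$.
\end{proof}

\subsection{The complexified holonomy representation}

Let $\fl_i\subset\fg_i$ be the subalgebra generated by the long root spaces; if
there is only one root length, all roots count as long. The coroots of the long
roots span the Cartan subalgebra of $\fg_i$, so $\fl_i$ contains it.
Consequently a $\fg_i$-module is determined by its restriction to $\fl_i$.

\begin{lemma}\label{complex}
We have $V^{\CC}=\bigoplus U_i$, where only $\fg_i$ acts on $U_i$, and each
pair $(\fg_i,U_i)$ occurs in the following table.
\[
\begin{array}{l|l|l|l}
\fg_i&U_i&\fl_i&U_i\text{ restricted to }\fl_i\\ \hline
\fsl_k\ (k\ge3)&\CC^k\oplus\CC^{k*}&\fsl_k&\CC^k\oplus\CC^{k*}\\
\fsp_{2\ell}\ (\ell\ge1)&\CC^{2\ell}\oplus\CC^{2\ell}&
\bigoplus^{\ell}\fsl_2&\bigoplus^{\ell}(\CC^2\oplus\CC^{2*})\\
\fg_2&\CC^7&\fsl_3&\CC^3\oplus\CC^{3*}\oplus\CC\\
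\fso_7&\CC^8\text{ (spin module)}&\fsl_4&\CC^4\oplus\CC^{4*}
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\ft$ be a Cartan subalgebra of $\fg$. Choose $W$ and $W'$ with dual bases
of weight vectors, and let $\mu_1,\dots,\mu_m$ be the weights on $W$. Since
$\varphi$ has weight zero, one of the sums (\ref{weights}) vanishes. After
exchanging some basis vectors with their duals, we may assume
\[
\mu_1+\dots+\mu_m=0 .
\]
The map $(\mu_1,\dots,\mu_m)$ embeds $\ft$ in $\CC^m$ and carries $(\,,)$ to
the standard bilinear form. Let $\varepsilon_1,\dots,\varepsilon_m$ be the
standard basis of $\CC^m$.

Let $\Psi$ be the set of coroots of the long roots of all $\fg_i$. An element
of $\Psi$ is a non-zero integer vector with coordinate sum zero, and its square
length is at most $2$ by Lemma~\ref{casimir}. So it has the form
$\varepsilon_a-\varepsilon_b$. The reflection in this vector is the
transposition $(a\,b)$, and it preserves $\Psi$. Hence $\{1,\dots,m\}$ splits
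into blocks such that, for $a\ne b$, the vector $\varepsilon_a-\varepsilon_b$
lies in $\Psi$ exactly when $a$ and $b$ are in the same block.

A block of size $k\ge2$ gives a component $A_{k-1}$ of the system of long
roots, and thus a summand $\fsl_k$ of one $\fl_i$. Since $\Psi$ spans $\ft$,
the $\mu_a$ in this block are the weights of the standard module $\CC^k$ of
that summand, and $\mu_a=0$ for a block of size one. Up to a trivial summand,
the restriction of $V^{\CC}$ to $\bigoplus\fl_i$ therefore consists of one copy
of $\CC^k\oplus\CC^{k*}$ for each summand $\fsl_k$.

The long roots of $A_k$, $B_k$, $C_k$, $D_k$, $E_k$, $F_4$, $G_2$ form systems
of type $A_k$, $D_k$, $kA_1$, $D_k$, $E_k$, $D_4$, $A_2$, respectively. In our
case all components are of type $A$. In view of $B_2=C_2$ and $D_3=A_3$, this
leaves the four algebras of the table. Its last column, which lists standard
branching rules, shows that $V^{\CC}$ and $\bigoplus U_i$ have the same
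non-zero weights with the same multiplicities. So these modules agree up to
trivial summands, and neither has one.
\end{proof}

\subsection{The real forms}

Since $V$ is irreducible, $V^{\CC}$ is either irreducible or the sum of two
irreducible modules exchanged by complex conjugation. By Lemma~\ref{complex}
there are three possibilities.

\medskip
(a) \emph{$\fg$ is $\fsl_k$ or $\fsp_{2\ell}$.} The division algebra
$D=\End_{\fh}V$ has the same dimension as $\End_{\fg}V^{\CC}$, namely $2$ or
$4$. So $D=\CC$ or $D=\HH$. The standard module of $\fg$ carries no non-zero
invariant symmetric form, so every invariant symmetric form on $V^{\CC}$ is a
multiple of the metric. This means that the self-adjoint elements of $D$ are
the real scalars. The skew-adjoint elements are traceless, hence imaginary, and
by dimension they make up the whole imaginary part of $D$. Thus the metric is
the real part of an invariant $D$-Hermitian form of some signature $(p,q)$,
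with $p+q=k$ or $p+q=\ell$. As $\fh$ is semisimple, it lies in $\fsu(p,q)$ or
$\fsp(p,q)$, and equality holds by dimension. These are items 1 and 2, where
$\Sp(1)=\SU(2)$ is counted under item 1.

\medskip
(b) \emph{$\fg$ is $\fg_2$ or $\fso_7$.} The real forms of $\fg_2$ are the
compact and the split one. Those of $\fso_7$ are $\fso(j,7-j)$ with
$0\le j\le3$; the spin module is of real type for $j=0,3$ and of quaternionic
type for $j=1,2$ \cite[Ch.~I, \S\S4--5]{LM}. The existence of $V$ excludes
$j=1,2$. A real module is determined by its complexification, and here its
invariant metric is unique up to a real factor by Schur's lemma. This gives
items 3, 4, 6 and 7, up to the sign of the metric. (For these groups as
stabilizers of forms see \cite{Br87}.)

In item 7 the two signs give the same conjugacy class. Indeed, the Clifford
product $a$ of a timelike and an orthogonal spacelike unit vector of
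$\RR^{4,3}$ acts on $V$ as an element of $\fh$ with $a^2=1$. It normalizes
$\fh$ and, being skew-adjoint, satisfies
$\langle ax,ax\rangle=-\langle x,x\rangle$.

\medskip
(c) \emph{$\fg$ is not simple.} Then $V^{\CC}=U_1\oplus U_2$ with $U_1$ and
$U_2$ irreducible, so both are of the last two types in the table. They are
orthogonal, because the first ideal generates $U_1$ from itself and annihilates
$U_2$. Conjugation exchanges $U_1$ and $U_2$, and hence also the two ideals.
The projections identify $V$ with $U_1$ and $\fh$ with the first ideal, both
regarded as real spaces. The metric becomes the real part of an invariant
complex symmetric form, which is unique up to rescaling $U_1$. These are items
5 and 8.

\medskip
This proves that $N>0$ forces $H$ to be in the list.

\section{The fixed spinors of the listed groups}\label{s-fixed}

Now let $H$ be any group of the list. Then $\fh$ is semisimple, and we have to
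describe $\Delta^{\fh}=\Delta^{\fg}$.

\subsection{$H=\SU(p,q)$}\label{su}

Let $W$ be the $i$-eigenspace of the complex structure and $W'=\overline W$.
Then $m=p+q$, and $\fg=\fsl(W)$ acts naturally on $\Delta=\Lambda W$. For
$0<k<m$ the module $\Lambda^kW$ is irreducible and non-trivial. Hence
\[
\Delta^{\fh}=\Lambda^0W\oplus\Lambda^mW .
\]
So $N=2$, and the two lines have the same chirality exactly when $m$ is even.

The Hermitian form $b(v,w)=\langle v,\bar w\rangle$ on $W$ has index $p$.
Extend it to $\Lambda W$ by Gram determinants. Contraction with $\bar w$ is
then adjoint to $w\wedge$, so every real vector $w+\bar w$ acts by a
$b$-skew-adjoint operator. As $r$ is even, (\ref{adjoint}) says the same for
$\langle\,,\rangle_\Delta$. By Schur's lemma, $\langle\,,\rangle_\Delta$ is a
non-zero real multiple of $b$. The sign of $b$ is $+1$ on $\Lambda^0W$ and
$(-1)^p$ on $\Lambda^mW$. This proves item 1.

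\subsection{$H=\Sp(p,q)$}

Put $\ell=p+q$, and take $W$ and $b$ as in \ref{su} for the group
$\SU(2p,2q)\supset H$. An orthogonal splitting of $V$ into quaternionic lines
gives a $b$-orthogonal splitting $W=W_1\oplus\dots\oplus W_\ell$ into definite
planes. The algebra $\fg=\fsp(W)$ is the stabilizer of a bivector
$\omega=\omega_1+\dots+\omega_\ell$ with $0\ne\omega_j\in\Lambda^2W_j$.

The invariants of $\bigoplus\fsl(W_j)\subset\fg$ in
$\Lambda W=\bigotimes\Lambda W_j$ are spanned by the products
$\omega_I=\bigwedge_{j\in I}\omega_j$, where $I\subset\{1,\dots,\ell\}$. The
connected group $\Sp(W)$ realizes all permutations of the $\omega_j$. So a
$\fg$-invariant is a combination of the sums
$\sum_{|I|=k}\omega_I=\omega^k/k!$, and these are indeed invariant:
\[
\Delta^{\fh}=\operatorname{span}\{1,\omega,\dots,\omega^\ell\}.
\]
Thus $N=\ell+1$, and all fixed spinors have even degree. The $\omega_I$ are
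mutually $b$-orthogonal, and $b(\omega_I,\omega_I)>0$ because a definite plane
has positive Gram determinant. Hence $\langle\,,\rangle_\Delta$ is definite on
$\Delta^{\fh}$. This proves item 2.

\subsection{$H=\G_2,\ \G^*_{2(2)},\ \Spin(7),\ \Spin(4,3)$}\label{exc}

Restrict to the subalgebra $\fsl_3\subset\fg_2$ or $\fsl_4\subset\fso_7$ of the
table. The summands $W=\CC^m$ and $W'=\CC^{m*}$ of $V^{\CC}$, with $m=3$ or
$4$, are isotropic, since they carry no non-zero invariant bilinear form. So
$\Delta=\Lambda W$ restricts to
\[
\CC\oplus\CC^3\oplus\CC^{3*}\oplus\CC\qquad\text{or}\qquad
\CC\oplus\CC^4\oplus\Lambda^2\CC^4\oplus\CC^{4*}\oplus\CC .
\]
The first module is the restriction of the $\fg_2$-module $\CC\oplus\CC^7$. The
second is the restriction of the $\fso_7$-module $\CC\oplus\CC^7\oplus\CC^8$,
because $\Lambda^2\CC^4$ is the vector representation of $\fsl_4=\fso_6$. Since
the restriction determines the module, $N=1$ in all four cases. A generator is
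non-isotropic by Lemma~\ref{nondeg}. This proves items 3, 4, 6 and 7.

\subsection{$H=\G_2^{\CC},\ \Spin(7)^{\CC}$}

Here $V^{\CC}=U_1\oplus U_2$, and $\fg$ is the sum of two copies of $\fg_2$ or
of $\fso_7$, one acting on each summand. By \ref{exc}, each copy fixes exactly
one line in $\Delta(U_i)$. So $\fg$ fixes exactly one line in
$\Delta(U_1)\otimes\Delta(U_2)$.

For $\Spin(7)^{\CC}$, formula (\ref{tensor}) with $d=8$ gives $N=1$, and a
generator is non-isotropic by Lemma~\ref{nondeg}. For $\G_2^{\CC}$, formula
(\ref{tensor}) with $d=7$ gives one fixed line in each of $\Delta^+$ and
$\Delta^-$. Both lines are isotropic because $r=7$ is odd, and by
Lemma~\ref{nondeg} they are not orthogonal. This proves items 5 and 8 and
completes the proof of the theorem.

\end{document}
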